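\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\bar{F}}
\newcommand{\bJ}{\bar{J}}
\newcommand{\bN}{\bar{N}}
\newcommand{\bP}{\bar{P}}
\newcommand{\bR}{\bar{R}}
\newcommand{\mxi}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\tm}{\times}
\newcommand{\psb}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
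\numberwithin{equation}{section}

\begin{document}
\title[Socles and finite general linear groups]
 {Socles and the chromatic cohomology of finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $F$ be a finite field whose order is $1$ modulo an odd prime $p$.
 Hutchinson, Marsh and Strickland showed that the Morava $E$-theories
 of the spaces $BGL_d(F)$ form a polynomial ring under the transfer
 product, and they determined its indecomposables and primitives.  We
 give a short proof.  A comparison of generalised characters shows
 that a power of the top Chern class spans the socle in Morava
 $K$-theory, and the theorem follows from this by duality and a
 leading term argument.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Fix an odd prime $p$ and a height $n\geq 1$, and write $E$ and $K$ for
the associated two-periodic Morava theories.  Thus
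$E^0=\Z_p\psb{u_1,\dotsc,u_{n-1}}$ is local with maximal ideal $\mxi$,
and $K^0=E^0/\mxi=\Fp$.  Fix also a finite field $F$ of order $q$ such
that the $p$-adic valuation $r=v_p(q-1)$ is positive, and put
\[ G_d=GL_d(F), \qquad R_d=E^0(BG_d), \qquad \bR_d=K^0(BG_d). \]
Work of Tanabe~\cite{Ta} presents these rings in terms of Chern
classes $c_1,\dotsc,c_d$ and the action of Frobenius.  Hutchinson,
Marsh and Strickland~\cite{HMS} obtained a much more explicit
description by assembling them into the graded objects
$R_*=\bigoplus_dR_d$ and $\bR_*=\bigoplus_d\bR_d$.  Our purpose is to
give a short proof of their theorem.

To state it, recall that transfer along the block inclusions
$G_d\tm G_e\to G_{d+e}$ makes $R_*$ into a commutative graded ring,
with product written $u\tm v$.  Juxtaposition and ordinary powers will
refer to the cup product in $R_d$.  For $d>0$, let $\Dec_d(R_*)$ be
the sum of the images of the transfers from $G_j\tm G_{d-j}$ for
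$0<j<d$, and put $\Ind_d(R_*)=R_d/\Dec_d(R_*)$.  Let $\Prim_d(R_*)$
consist of the classes that restrict to zero on all these subgroups.
The same definitions apply to $\bR_*$.  Finally, put
\[ N_0=p^{nr}, \qquad N_k=p^{(n-1)k+n(r-1)}(p^n-1) \quad (k>0), \qquad
   \bN_k=N_0+\dotsb+N_k,
\]
with $\bN_{-1}=0$, and let $X_k\subset R_{p^k}$ be the set of powers
$(c_{p^k})^j$ with $0\leq j<N_k$.

\begin{theorem}[Hutchinson--Marsh--Strickland]\label{thm-main}\leavevmode
 \begin{itemize}
  \item[(a)] Under the product $\tm$, the ring $R_*$ is the polynomial
   algebra over $E^0$ on the set $\coprod_kX_k$.
  \item[(b)] We have $K^0\ot_{E^0}R_*=\bR_*$, and $\bR_*$ is the
   polynomial algebra over $K^0$ on the same set.
  \item[(c)] Each $\Dec_d(R_*)$ is an ideal for the cup product.  The
   quotient ring $\Ind_d(R_*)$ vanishes unless $d$ is a power of $p$,
   and
   \[ \Ind_{p^k}(R_*)=E^0\psb{c_{p^k}}/g_k(c_{p^k}) \]
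   for a Weierstrass polynomial $g_k$ of degree $N_k$.  This is a
   complete noetherian local ring, and it is regular for $k>0$.
  \item[(d)] The cup product makes $\Prim_d(R_*)$ into a free module
   of rank one over $\Ind_d(R_*)$.
  \item[(e)] The class $(c_{p^k})^{\bN_{k-1}}$ generates the ideal
   $\Prim_{p^k}(\bR_*)$, and the class $(c_{p^k})^{\bN_k-1}$ spans the
   socle of $\bR_{p^k}$.
 \end{itemize}
\end{theorem}
\begin{proof}
 Propositions~\ref{prop-free} and~\ref{prop-poly} give~(a) and~(b),
 and Proposition~\ref{prop-ind} gives~(c).  The socle is identified in
 Corollary~\ref{cor-socle}.  The rest of~(e) is proved together
 with~(d) in Proposition~\ref{prop-prim}.
\end{proof}

In~\cite{HMS} the description of the socle comes last.  It rests on a
complete determination of the Atiyah--Hirzebruch spectral sequence for
$\coprod_dBG_d$, and that rests on Quillen's calculation of
$H^*(BG_d;\Fp)$ and on new transfer calculations in these cohomology
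rings.  We reverse the order.  With $d=p^k$, the argument has two
steps.
\begin{itemize}
 \item There is a product of $\bN_k-1$ values of the Chern polynomial
  whose character vanishes on all nontrivial representations.  Its one
  remaining value is a unit times $|G_d|$, so it is a unit times
  $\tr_1^{G_d}(1)$.  Reducing this identity, we see that
  $c_d^{\bN_k-1}$ spans the socle of $\bR_d$.
 \item Duality gives a ring map $\bR_*\to\Fp[b_0,b_1,\dotsc]$.  By the
  first step, the image of $c_d^{\bN_k-1-i}$ has leading monomial
  $b_i^d$.  So the proposed generators are algebraically independent,
  and by counting ranks we find that they generate.
\end{itemize}
No spectral sequence has to be calculated, and we use neither the
ordinary cohomology of $G_d$ nor Tanabe's presentation.  Besides the
definition of the Chern classes, we quote only general results about
the Morava theories of finite groups: evenness for wreath products,
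duality, and character theory.

\begin{remark}\label{rem-k-zero}
 The condition $k>0$ for regularity is omitted from the statement in
 the introduction of~\cite{HMS}, but it is assumed in Section~10
 there, where regularity is proved.  It is necessary, because
 $\Ind_1(R_*)=E^0\psb{x}/[p^r](x)$ is not a domain.
\end{remark}

\subsection{Outline of the paper}

\begin{itemize}
 \item Sections~\ref{sec-morava} and~\ref{sec-hkr} state the results
  that we quote, and list the irreducible representations of $\Z_p^n$
  over $F$.
 \item Section~\ref{sec-socle} carries out the first step above, and
  Section~\ref{sec-poly} carries out the second.
 \item Section~\ref{sec-indec} reads off the indecomposables and the
  primitives.
\end{itemize}

\subsection{Related work}

The range $d\leq p$ was studied in Marsh's thesis~\cite{Ma}, and the
general theorem in~\cite{HMS} builds on Hutchinson's thesis.  We
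assume no result of~\cite{HMS}, but we owe several ideas to it.  The
count in Lemma~\ref{lem-reps} is in its Section~9.  Our treatment of
annihilators, and the deduction of regularity from the constant term
of $g_k$, follow its Section~10.  In its Section~11 the class
$\tr_1^{G_d}(1)$ is recognised by its character, as it is here, but as
a product of a different kind, built from a cannibalistic class.  The
authors note there that they lack a direct proof relating their
product to $c_d^{\bN_k-1}$.  Proposition~\ref{prop-transfer} supplies
such a relation.

The model for the theorem is Strickland's work on symmetric
groups~\cite{St98}.  Following Kashiwabara, he shows that
$K_0(\coprod_dB\Sigma_d)$ is polynomial by embedding it in a reduced
ring and applying Borel's structure theorem for Hopf algebras.
Stapleton~\cite{Sta} has recently shortened the passage from this to
the freeness of the indecomposables in $E$-theory, using duality and
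Nakayama's lemma; those two tools play the same role in~\cite{HMS} and
here.  For general linear groups the required Hopf algebra structure
is missing.  For that reason, an approach through the embedding of
$K_0(\coprod_dBG_d)$ in $K_0(\coprod_dBGL_d(\bF))$ is left unfinished
in~\cite[Section 8]{HMS}.  Our map $\beta$ is that embedding composed
with duality.  In the same section, $b_i^d$ is paired with $c_d^i$ to
deduce the nonvanishing of $c_d^{\bN_k-1}$ from the spectral sequence.
Our Lemma~\ref{lem-leading} uses this pairing in the opposite
direction.

\section{\texorpdfstring{Morava $E$-theory and $K$-theory}
 {Morava E-theory and K-theory}}
\label{sec-morava}

As $p$ is odd, the logarithm $1+p\Z_p\to p\Z_p$ satisfies
$v_p(\log w)=v_p(w-1)$.  Combining this with the formula
$|G_d|=q^{d(d-1)/2}\prod_{j=1}^d(q^j-1)$, we obtain
\begin{equation}\label{eq-vp}
 v_p(q^j-1)=r+v_p(j), \qquad v_p|G_d|=rd+v_p(d!).
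\end{equation}

The next result is well known, and also follows from Tanabe's theorem.

\begin{proposition}\label{prop-free}
 Let $G$ be $G_d$ or $G_d\tm G_e$.  Then $E^*(BG)$ is free of finite
 rank over $E^*$ and lies in even degrees, and
 $K^0\ot_{E^0}E^0(BG)=K^0(BG)$.
\end{proposition}
\begin{proof}
 By~\eqref{eq-vp}, the index of $F^\tm\wr\Sigma_d$ in $G_d$ is prime
 to $p$.  A Sylow $p$-subgroup of $G$ is therefore a product of groups
 of the form $C_{p^r}\wr C_p\wr\dotsb\wr C_p$.  Hopkins, Kuhn and
 Ravenel define a class of \emph{good} finite groups, whose Morava
 $K$-theory lies in even degrees.  This class contains the abelian
 groups, is closed under products and under $H\mapsto H\wr C_p$, and
 contains every group with a good Sylow
 $p$-subgroup~\cite[Proposition 7.2 and Theorem 7.3]{HKR}.  Thus $G$
 is good.  The stated conclusions hold for any finite group with even
 Morava $K$-theory~\cite[Proposition 3.5 and Corollary 3.8]{St98}.
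\end{proof}

In particular we have K\"unneth isomorphisms for these groups, and
their restrictions and transfers in $K$-theory are the reductions of
those in $E$-theory.  We write $\epsilon\colon\bR_d\to\Fp$ for
restriction to the trivial group.  Its kernel is nilpotent, because
the finite ring $\bR_d$ embeds in the $K$-theory of a finite connected
skeleton of $BG_d$.

\begin{theorem}[{Strickland~\cite[Sections 8--10]{St00}}]\label{thm-duality}
 For finite groups $G$ there are $E^0$-linear maps
 $\theta_G\colon E^0(BG)\to E^0$ such that $\theta_1$ is the identity,
 $\theta_G\circ\tr_H^G=\theta_H$ for $H\leq G$, and
 $\theta_{G\tm G'}(u\ot v)=\theta_G(u)\theta_{G'}(v)$.  If $E^*(BG)$
 is free and lies in even degrees, then $(u,v)\mapsto\theta_G(uv)$ is
 a perfect pairing on $E^0(BG)$.
\end{theorem}

We also write $\theta_G$, or just $\theta$, for the reduction modulo
$\mxi$.  For the groups in Proposition~\ref{prop-free} this gives a
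perfect pairing on $K^0(BG)$.  In both theories, the reciprocity law
$u\,\tr_H^G(v)=\tr_H^G(\res^G_H(u)\,v)$ implies that
\begin{equation}\label{eq-adjoint}
 \theta_G(u\,\tr_H^G(v))=\theta_H(\res^G_H(u)\,v).
\end{equation}

\begin{definition}\label{defn-chern}
 Choose an algebraic closure $\bF$ of $F$ and an embedding
 $\bF^\tm\to S^1$, and pull back the complex orientation to a class
 $x\in E^0(B\bF^\tm)$.  Restriction to the diagonal matrices
 identifies $E^0(BGL_d(\bF))$ with the symmetric series in
 $E^0\psb{x_1,\dotsc,x_d}$.  (This is a standard consequence
 of~\cite{Qu}; see~\cite{Ta,Ma}.)  The Chern classes and the Chern
 polynomial are defined by
 \[ f_d(t)=t^d+c_1t^{d-1}+\dotsb+c_d=\prod_{j=1}^d(t-x_j). \]
 We use the same names for their images in $R_d$ and $\bR_d$.  Any
 symmetric polynomial in $x_1,\dotsc,x_d$ thus defines a class in
 these rings.  We have $\epsilon(c_i)=0$ for $i>0$, and
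 $f_{d+e}(t)$ restricts to $f_d(t)\ot f_e(t)$ on $G_d\tm G_e$.
\end{definition}

\section{Generalised character theory}
\label{sec-hkr}

\begin{definition}\label{defn-D}
 Let $L$ be an algebraic closure of the fraction field of $E^0$, and
 let $D$ be the integral closure of $E^0$ in $L$.  As $E^0$ is
 complete and local, $D$ is local; we call its residue field $\kappa$.
 We write $u\sim v$ to mean that $u=wv$ for some $w\in D^\tm$.

 Put $\Theta^*=\Z_p^n$, and let $\Phi\simeq(\Z/p^\infty)^n$ be the
 additively written group of homomorphisms $\Theta^*\to\bF^\tm$ with
 finite image.  The $p$-power torsion points of the formal group of
 $E$, with coordinates in the maximal ideal of $D$, also form a copy
 of $(\Z/p^\infty)^n$.  We fix an isomorphism $a\mapsto x(a)$ from
 $\Phi$ to this group.  By Weierstrass preparation, the series
 $[p^m](t)$ is then a unit multiple of $\prod_{p^ma=0}(t-x(a))$.
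\end{definition}

We use the character theorem with its scalars extended to $L$.

\begin{theorem}[{Hopkins--Kuhn--Ravenel~\cite[Theorems C and D]{HKR}}]
 \label{thm-hkr}
 For finite groups $G$ there is a natural isomorphism of $L$-algebras
 \[ L\ot_{E^0}E^0(BG)\to\Map(\Hom(\Theta^*,G)/\text{conjugacy},\;L). \]
 Write $u(\alpha)$ for the value of $u$ at
 $\alpha\colon\Theta^*\to G$.  Then
 $(\chi^*x)(\alpha)=x(\chi\circ\alpha)$ for any homomorphism
 $\chi\colon G\to\bF^\tm$, and
 \[ \tr_H^G(u)(\alpha)=\sum_{gH}u(g^{-1}\alpha g), \]
 where the sum runs over the cosets $gH$ fixed by the image of
 $\alpha$.
\end{theorem}

A \emph{representation} will mean a finite-dimensional representation
of $\Theta^*$ over $F$.  Conjugacy classes of homomorphisms
$\Theta^*\to G_d$ are isomorphism classes of representations of
dimension $d$, so the number of these is the rank of $R_d$.  As $R_d$
is free, an element of $D\ot_{E^0}R_d$ is determined by its values on
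such representations.  If $\bF\ot_FV$ is the sum of the characters
$a_1,\dotsc,a_d\in\Phi$, then naturality gives
\begin{equation}\label{eq-chern-values}
 f_d(t)(V)=\prod_{j=1}^d(t-x(a_j)).
\end{equation}

\begin{lemma}\label{lem-reps}
 Every representation is a sum of irreducibles, with uniquely
 determined multiplicities.  Each irreducible has dimension $p^k$ for
 some $k\geq 0$, and there are $N_k$ of that dimension.  Over $\bF$,
 the characters occurring in these $N_k$ irreducibles are the elements
 of $\Phi$ killed by $p^r$ if $k=0$, and the elements of order
 $p^{r+k}$ if $k>0$.  Each occurs exactly once.
\end{lemma}
\begin{proof}
 Any representation factors through a finite abelian $p$-group $A$.
 The algebra $F[A]$ is a product of fields, one for each Frobenius
 orbit of characters $A\to\bF^\tm$.  So representations are
 semisimple, and the irreducibles correspond to the orbits
 $\{a,qa,q^2a,\dotsc\}$ in $\Phi$, each becoming over $\bF$ the sum of
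 the characters in its orbit.  By~\eqref{eq-vp}, an orbit has size $1$
 if $p^ra=0$, and size $p^k$ if $a$ has order $p^{r+k}$.  There are
 thus $p^{nr}=N_0$ orbits of size $1$, and
 $(p^{n(r+k)}-p^{n(r+k-1)})/p^k=N_k$ orbits of size $p^k>1$.
\end{proof}

\begin{definition}\label{defn-Si}
 List the irreducibles as $S_0,S_1,S_2,\dotsc$ in order of
 nondecreasing dimension, with $S_0$ trivial, and put $d_i=\dim S_i$.
 Thus $d_i=p^k$ exactly when $\bN_{k-1}\leq i<\bN_k$.  For each $i$,
 choose one character $a$ occurring in $\bF\ot_FS_i$, and put
 $y_i=x(a)$.
\end{definition}

By~\eqref{eq-chern-values}, the element $f_d(y_i)\in D\ot_{E^0}R_d$
vanishes on every representation that has $S_i$ as a summand.  As
$y_i$ lies in the maximal ideal of $D$, the image of $f_d(y_i)$ in
$\kappa\ot_{E^0}R_d=\kappa\ot_{\Fp}\bR_d$ is $c_d$.

\begin{lemma}\label{lem-norm}
 We have $\prod_{0<i<N_0}y_i\sim p^r$, and for $k>0$ we have
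 \[ \prod_{d_i=p^k}y_i^{p^k}\;\sim\;\prod_{d_i=p^k}c_{p^k}(S_i)
     \;\sim\; p.
 \]
\end{lemma}
\begin{proof}
 Taking the coefficient of $t$ in $[p^m](t)$, we see that the product
 of the $x(a)$ over all nonzero $a$ with $p^ma=0$ is $\sim p^m$.  The
 case $m=r$ is the first claim.  On dividing the case $m=r+k$ by the
 case $m=r+k-1$, we find that the product of the $x(a)$ over all $a$
 of order $p^{r+k}$ is $\sim p$.  Up to sign, this last product is
 $\prod_{d_i=p^k}c_{p^k}(S_i)$.  Finally, $[q](t)/t$ is an invertible
 series, so $x(qa)\sim x(a)$, and hence
 $c_{p^k}(S_i)\sim y_i^{p^k}$.
\end{proof}

\section{Socles}
\label{sec-socle}

In this section we fix $k\geq 0$ and put $d=p^k$.

\begin{proposition}\label{prop-transfer}
 In $D\ot_{E^0}R_d$ we have
 \[ \prod_{0<i<\bN_k}f_d(y_i)\;\sim\;\tr_1^{G_d}(1). \]
\end{proposition}
\begin{proof}
 By Theorem~\ref{thm-hkr}, the right side takes the value $|G_d|$ on
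 the trivial representation and vanishes on all others.  A nontrivial
 representation of dimension $d$ has a summand $S_i$ with
 $0<i<\bN_k$, so the left side vanishes on it too.  On the trivial
 representation $f_d(t)$ becomes $t^d$.  By Lemma~\ref{lem-norm}
 and~\eqref{eq-vp}, the value of the left side there is
 \[ \prod_{0<i<\bN_k}y_i^{p^k}
     \;\sim\; p^{rp^k}\prod_{j=1}^kp^{p^{k-j}}
     \;=\; p^{rd+v_p(d!)} \;\sim\; |G_d|. \qedhere
 \]
\end{proof}

\begin{corollary}\label{cor-socle}
 There is a constant $\lambda_k\in\Fp^\tm$ such that
 \[ \theta(c_d^{\bN_k-1}u)=\lambda_k\,\epsilon(u)
     \qquad\text{for all } u\in\bR_d.
 \]
 Moreover, $c_d^{\bN_k-1}$ is nonzero and spans the socle of $\bR_d$.
\end{corollary}
\begin{proof}
 The proposition reduces to an equation
 $c_d^{\bN_k-1}=\lambda_k\tr_1^{G_d}(1)$ in $\kappa\ot_{\Fp}\bR_d$,
 with $\lambda_k\in\kappa^\tm$.  The formula now follows
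 from~\eqref{eq-adjoint}, and the case $u=1$ shows that
 $\lambda_k\in\Fp$.  Because the pairing is perfect, the annihilator
 of the maximal ideal $\ker(\epsilon)$ is its orthogonal complement,
 which has dimension one.  The formula shows that $c_d^{\bN_k-1}$ is a
 nonzero element of this complement.
\end{proof}

\begin{lemma}\label{lem-primitive}
 The class $c_d^{\bN_{k-1}}$ lies in $\Prim_d(\bR_*)$.
\end{lemma}
\begin{proof}
 Suppose that $0<j<d$.  Every representation of dimension $j$ has a
 summand $S_i$ with $i<\bN_{k-1}$, so $\prod_{0\leq i<\bN_{k-1}}f_j(y_i)$
 is zero in $D\ot_{E^0}R_j$.  It follows that $c_j^{\bN_{k-1}}=0$ in
 $\bR_j$.  The claim holds because $c_d$ restricts to $c_j\ot c_{d-j}$
 on $G_j\tm G_{d-j}$.
\end{proof}

\section{Polynomial generators}
\label{sec-poly}

\begin{definition}\label{defn-beta}
 Put $B=\Fp[b_0,b_1,\dotsc]$ and $b(t)=\sum_ib_it^i$, and consider
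 \[ \Omega_d=b(x_1)\,b(x_2)\dotsm b(x_d). \]
 The coefficient of $b_{i_1}\dotsm b_{i_d}$ in $\Omega_d$ is a
 homogeneous symmetric polynomial of degree $i_1+\dotsb+i_d$.  The
 Chern classes are nilpotent in $\bR_d$, so only finitely many of
 these coefficients are nonzero there, and we can regard $\Omega_d$ as
 an element of $\bR_d\ot B$.  Extending $\theta$ and $\epsilon$ to be
 $B$-linear, we define
 \[ \beta\colon\bR_*\to B, \qquad
    \beta(u)=\theta(u\,\Omega_d) \quad\text{for } u\in\bR_d.
 \]
\end{definition}

\begin{lemma}\label{lem-ring-map}
 The map $\beta$ is a ring homomorphism for the product $\tm$.
\end{lemma}
\begin{proof}
 It preserves the unit, as $\Omega_0=1$.  The restriction of
 $\Omega_{d+e}$ to $G_d\tm G_e$ is $\Omega_d\ot\Omega_e$.  For
 $u\in\bR_d$ and $v\in\bR_e$, equation~\eqref{eq-adjoint} therefore
 gives
 \[ \beta(u\tm v)=\theta_{G_d\tm G_e}(u\,\Omega_d\ot v\,\Omega_e)
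     =\beta(u)\beta(v). \qedhere
 \]
\end{proof}

\begin{definition}\label{defn-xi}
 For $\bN_{k-1}\leq i<\bN_k$ we put
 $\xi_i=(c_{p^k})^{\bN_k-1-i}\in R_{d_i}$.  These classes are the
 elements of $X_k$, listed in order of decreasing exponent.
\end{definition}

\begin{lemma}\label{lem-leading}
 If $d_i=p^k$, then $\beta(\xi_i)=\pm\lambda_k\,b_i^{d_i}$ modulo the
 ideal $(b_0,\dotsc,b_{i-1})$.
\end{lemma}
\begin{proof}
 Put $d=d_i$ and work modulo the stated ideal.  Then
 $b(t)=t^i(b_i+b_{i+1}t+\dotsb)$, so $\Omega_d=\pm c_d^i\,\Omega'$,
 where $\Omega'=\prod_{j=1}^d(b_i+b_{i+1}x_j+\dotsb)$.
 Corollary~\ref{cor-socle} now gives
 \[ \beta(\xi_i)=\pm\theta(c_d^{\bN_k-1}\,\Omega')
     =\pm\lambda_k\,\epsilon(\Omega')=\pm\lambda_k\,b_i^d. \qedhere
 \]
\end{proof}

\begin{proposition}\label{prop-poly}
 Under the product $\tm$, we have $\bR_*=\Fp[\xi_0,\xi_1,\dotsc]$ and
 $R_*=E^0[\xi_0,\xi_1,\dotsc]$.
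\end{proposition}
\begin{proof}
 For a finitely supported sequence $m=(m_0,m_1,\dotsc)$ of natural
 numbers, let $\xi^m$ be the $\tm$-product of $m_i$ copies of $\xi_i$
 for each $i$.  Order the monomials of $B$ lexicographically,
 comparing first the exponents of $b_0$, then those of $b_1$, and so
 on.  This total order is compatible with multiplication, and every
 monomial in $(b_0,\dotsc,b_{i-1})$ is greater than $b_i^{d_i}$.  By
 Lemma~\ref{lem-leading}, the least monomial in $\beta(\xi_i)$ is
 $b_i^{d_i}$.  By Lemma~\ref{lem-ring-map}, the least monomial in
 $\beta(\xi^m)$ is then $\prod_ib_i^{m_id_i}$.  These are distinct for
 distinct $m$, so the classes $\xi^m$ are linearly independent in
 $\bR_*$.

 The class $\xi^m$ lies in $R_d$ exactly when the representation
 $\bigoplus_iS_i^{\oplus m_i}$ has dimension $d$.  The number of such
 $m$ is the rank of $R_d$, which is the dimension of $\bR_d$.  The
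 corresponding classes $\xi^m$ therefore form a basis of
 $\bR_d=R_d/\mxi R_d$.  As $R_d$ is free of finite rank, Nakayama's
 lemma shows that they form a basis of $R_d$ as well.
\end{proof}

\begin{remark}
 The proof shows that $\beta$ is injective.  Its kernel on $\bR_d$ is
 the orthogonal complement of the subring generated by the Chern
 classes.  We thus recover Tanabe's result that these classes generate
 $\bR_d$.
\end{remark}

\section{Indecomposables and primitives}
\label{sec-indec}

In this section we fix $d>0$, and put
\[ J=\Dec_d(R_*), \qquad Q=\Ind_d(R_*)=R_d/J, \qquad P=\Prim_d(R_*). \]
We write $\bJ$ and $\bP$ for the analogues of $J$ and $P$ in $\bR_d$.

\begin{proposition}\label{prop-ind}
 The submodule $J$ is an ideal and an $E^0$-module summand of $R_d$.
 If $d$ is not a power of $p$ then $Q=0$.  If $d=p^k$ then
 $Q=E^0\psb{c_d}/g_k(c_d)$, where
 \[ g_k(t)=\prod_{d_i=d}(t-c_d(S_i)) \]
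 is a Weierstrass polynomial of degree $N_k$ over $E^0$.  This ring is
 complete, noetherian and local, and it is regular if $k>0$.
\end{proposition}
\begin{proof}
 Reciprocity shows that $J$ is an ideal.  By
 Proposition~\ref{prop-poly}, it is spanned by the basis elements
 $\xi^m\in R_d$ with at least two factors.  So $J$ is a summand, and
 $Q$ is free on the $\xi_i$ with $d_i=d$.  There are none of these
 unless $d$ is a power of $p$.

 If $d=p^k$, the basis is $1,c_d,\dotsc,c_d^{N_k-1}$, so
 $Q=E^0[c_d]/g(c_d)$ for a monic polynomial $g$ of degree $N_k$.  As
 $c_d$ is nilpotent modulo $\mxi$, we have $g(t)=t^{N_k}$ modulo
 $\mxi$.  Thus $g$ is a Weierstrass polynomial, and
 $Q=E^0\psb{c_d}/g(c_d)$ is complete, noetherian and local.

 The transfer formula in Theorem~\ref{thm-hkr} shows that elements of
 $J$ vanish on irreducible representations.  Evaluation at the $S_i$
 of dimension $d$ therefore gives $N_k$ maps of $E^0$-algebras
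 $Q\to L$, which are distinct by the same theorem.  Since $c_d$
 generates $Q$, the values $c_d(S_i)$ are $N_k$ distinct roots of $g$.
 Hence $g=g_k$.

 For $k>0$, Lemma~\ref{lem-norm} now gives $g_k(0)\sim p$.  As $E^0$
 is integrally closed, $g_k(0)/p$ is a unit in $E^0$, and so
 $Q/c_d=E^0/p$.  The maximal ideal of $Q$ is thus generated by the $n$
 elements $c_d,u_1,\dotsc,u_{n-1}$.  But $Q$ is finite and free over
 $E^0$, so it has Krull dimension $n$, and is therefore regular.
\end{proof}

\begin{proposition}\label{prop-prim}
 The ideal $P$ is a free module of rank one over $Q$.  If $d=p^k$,
 then $\bP$ is generated by $c_d^{\bN_{k-1}}$.
\end{proposition}
\begin{proof}
 Reciprocity gives $PJ=0$, so $P$ is a $Q$-module.  The pairings for
 the groups $G_j\tm G_{d-j}$ are perfect, so~\eqref{eq-adjoint} shows
 that $P=J^\perp$ and $\bP=\bJ^\perp$.  Here $J$ is a summand of $R_d$
 whose reduction is $\bJ$.  It follows that $P$ is a summand of the
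 same rank as $Q$, and that $P/\mxi P=\bP$.  In particular, $P=Q=0$ if
 $d$ is not a power of $p$.

 If $d=p^k$ then $\bP$ has dimension $N_k$.  By
 Lemma~\ref{lem-primitive}, it contains the $N_k$ classes $c_d^j$ with
 $\bN_{k-1}\leq j<\bN_k$.  These are linearly independent, because
 $c_d$ is nilpotent and $c_d^{\bN_k-1}\neq 0$ by
 Corollary~\ref{cor-socle}.  So they form a basis, and
 $c_d^{\bN_{k-1}}$ generates $\bP$.  By Nakayama's lemma,
 multiplication by any lift of this generator to $P$ gives a
 surjection $Q\to P$.  Both sides are free of rank $N_k$ over $E^0$,
 so this is an isomorphism.
\end{proof}

\end{document}
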